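\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\dd{\,\mathrm d}
\newcommand\op{o_{\mathrm p}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\ind[1]{\mathbf 1\{#1\}}
\newcommand\fl[1]{\lfloor#1\rfloor}
\newcommand\gl{\lambda}
\newcommand\gth{\theta}
\newcommand\cth{\check\theta}
\newcommand\eps{\varepsilon}
\newcommand\cF{\mathcal F}
\newcommand\cV{\mathcal V}
\newcommand\bd{\overline d}
\newcommand\bI{\overline I}
\newcommand\rn{n^{1/2}}
\newcommand\sT{\mathsf T}
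\newcommand\sB{\mathsf B}
\newcommand\sF{\mathsf F}
\newcommand\sC{\mathsf C}

\title[Fluctuations of Depth-First Search]
{Fluctuations of Depth-First Search in a random digraph with arbitrary
outdegree distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study depth-first search in a random digraph on $n$ vertices with
independent, identically distributed outdegrees of mean $\gl$.
For $\gl<\infty$, the depth profile stays within order $\rn$ of its limit if
and only if $\gl\le1$ or the outdegrees have finite variance.
For $\gl>1$ and finite variance, the fluctuations converge to an explicit
Gaussian process.

The height is asymptotically normal for every outdegree distribution with
$1<\gl\le\infty$; no moment condition is needed.
We also prove, for every distribution with finite variance, that the numbers
of tree, back, forward and cross arcs are jointly asymptotically normal.
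This was conjectured by Jacquet and Janson in the geometric case.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour of Depth-First Search (DFS) in the random
digraph used by Knuth \cite{Knuth}. There are $n$ vertices, whose outdegrees
are independent copies of a random variable $\eta$. The heads of all arcs are
independent and uniformly distributed, so loops and multiple arcs may occur.
The distribution of $\eta$ is fixed and $n\to\infty$.
The DFS always follows an unexplored arc from the most recently found vertex
that still has one, and when there is no such vertex it takes an unseen vertex
as a new root. The arcs that lead to new vertices form the
\emph{depth-first forest}. We write $v_t$ for the $t$-th vertex found, $d(t)$
for its depth in the forest, $\Upsilon:=\max_t d(t)$ for the height, and
$\bd:=n^{-1}\sum_t d(t)$ for the average depth.

Jacquet and Janson \cite{JJ} treated geometric and shifted geometric
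outdegrees, for which $d(t)$ is a Markov chain. Their main result
\cite[Theorem~2.4]{JJ} is that, for an explicit function $\ell$,
\begin{equation}\label{intro}
 \max_{1\le t\le n}|d(t)-n\ell(t/n)|=O_{L^2}(\rn).
\end{equation}
When $\E\eta>1$, they also obtained Gaussian limits for the profile and the
height \cite[Theorems 2.10 and 2.11]{JJ}.
For other distributions the Markov property is lost. In \cite{JJ2} the same
authors used the size of the stack to treat all distributions with finite
variance, and obtained the depths to first order.

We determine exactly which distributions with finite mean satisfy
\eqref{intro}: those with $\E\eta\le1$ or $\E\eta^2<\infty$
(Theorem~\ref{Tmain}). The estimate holds in $L^r$, $r\ge2$, when
$\E\eta^r<\infty$, which confirms for the depths the conjecture in
\cite[Remark~1.3]{JJ}. When $\E\eta>1$ and the variance is finite, we find the
Gaussian limit of the profile (Theorem~\ref{Tfclt}). For the height, even the
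moment condition can be removed: whenever $1<\E\eta\le\infty$,
\[
 \frac{\Upsilon-\upsilon n}{\sqrt n}\dto N(0,\sigma^2),
\]
where $\upsilon$ and $\sigma^2>0$ are simple integrals of the generating
function of $\eta$ (Theorem~\ref{Theight}).

We also count arcs by type. The arcs of the forest are \emph{tree arcs}.
Any other arc is a \emph{loop}, a \emph{back arc} (its head is an ancestor of
its tail), a \emph{forward arc} (its head is a descendant of its tail), or else
a \emph{cross arc}. In the geometric case, the numbers of tree, back, forward
and cross arcs were conjectured to be jointly asymptotically normal
\cite[Conjecture~2.17]{JJ}. We prove this for every distribution with finite
variance (Theorem~\ref{Tarcs}). A different conjecture on these numbers, due to
Knuth, was proved by Nie \cite{Nie}, following Janson \cite{JansonK}.

\begin{remark}
Enriquez, Faraud and M\'enard \cite{EFM} found the first-order shape of the
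DFS tree of the Erd\H os--R\'enyi graph $G(n,\gl/n)$; see also \cite{DK}, and
\cite{EFMN} for the configuration model. The Poisson case of our results gives
the fluctuations around this shape; see Section~\ref{Sspecial}.
\end{remark}

\begin{remark}
When $\E\eta>1$ and the variance is infinite, we do not identify the
fluctuations of the whole profile. When $\E\eta\le1$, we prove only an upper
bound for the height.
\end{remark}

In Section~\ref{Sdepth} we replace the Markov property by a martingale. It is
obtained by weighting each ancestor of the current vertex by the probability
that it would remain an ancestor forever if the proportion of visited vertices
stayed constant. In Section~\ref{Sheight} we control this martingale without
moment assumptions, by an exact identity for its variance.
Section~\ref{Sarcs} deals with the arcs, and Section~\ref{Sspecial} with some
special distributions.

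\subsection{Some notation}
Let $\gl:=\E\eta\in[0,\infty]$ and, for $0\le z<1$,
\[
 f(z):=\E z^\eta,\qquad
 g(z):=\frac{1-f(z)}{1-z}=\sum_{k\ge0}\PP(\eta>k)z^k .
\]
Thus $g(1)=\gl$. We write $Y_n=O_{L^r}(a_n)$ if $\E|Y_n/a_n|^r$ is bounded,
$Y_n=\Op(a_n)$ if $Y_n/a_n$ is tight, and $Y_n=\op(a_n)$ if $Y_n/a_n\to0$ in
probability. An event holds w.h.p.\ if its probability tends to $1$.
Positive constants $C,c$ may depend on the distribution of $\eta$, and $n$ is
assumed large.

We use the following standard facts; see \cite{HH} for the first three.
\begin{enumerate}
\item[(F1)] If $r\ge2$ and a martingale starting at $0$ has $n$ increments
bounded in $L^r$, then its maximal absolute value is $O_{L^r}(\rn)$.
\item[(F2)] A martingale starting at $0$ whose predictable quadratic variation
is $\op(a_n^2)$ is $\op(a_n)$.
\item[(F3)] If a martingale difference array satisfies the conditional
Lindeberg condition and its predictable variation tends in probability to a
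constant $s^2$, then its row sums converge in distribution to $N(0,s^2)$.
\item[(F4)] For fixed $k$, if a centred $k$-dependent array satisfies the
Lindeberg condition and the variances of its row sums tend to $s^2$, then the
row sums converge in distribution to $N(0,s^2)$ \cite{Orey},
\cite[Theorem~1.1]{JansonM}.
\end{enumerate}

\section{Depth analysis with a general outdegree distribution}\label{Sdepth}

\subsection{The stack walk}\label{SSwalk}
We generate the digraph and the search together. Let
$\omega_t=(\eta_t,V_{t,1},V_{t,2},\dots)$, $t\in\mathbb Z$, where all entries
are independent, $\eta_t$ is distributed as $\eta$, and $V_{t,i}$ is uniform on
$(0,1)$. Let $\cF_t:=\sigma(\omega_s:s<t)$. For $0\le\gth<1$, the variable
$\xi_t(\gth):=\min\{i:V_{t,i}>\gth\}$ is geometric with mean $1/(1-\gth)$.

The search keeps a stack of arcs whose heads have not been revealed.
\emph{Step} $t$ begins when $v_t$ is found, by pushing its $\eta_t$ arcs.
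Then come \emph{trials} $i=1,2,\dots$, up to and including the first one with
$V_{t,i}>t/n$, which is called successful. Each trial pops the top arc; if the
stack is empty, the trial is \emph{idle}. An arc popped at an unsuccessful trial
has as its head number $\lceil nV_{t,i}\rceil$ among the $t$ vertices found so
far, listed in any order determined by the past. An arc popped at the
successful trial leads to $v_{t+1}$; if that trial is idle, then $v_{t+1}$ is a
new root. Step $n$ empties the stack. Up to the labels of the vertices, this is
the DFS in our digraph.

Put
\begin{equation}\label{S}
 \zeta_t:=\eta_t-\xi_t(t/n),\qquad S(t):=\sum_{1\le s<t}\zeta_s .
\end{equation}
The size $I(t)$ of the stack just before step $t$ satisfies
$I(t+1)=(I(t)+\zeta_t)^+$, so
\begin{equation}\label{I}
 I(t)=S(t)-\min_{1\le u\le t}S(u).
\end{equation}
Write $s\prec t$ if $v_s$ is a proper ancestor of $v_t$, and $s\preceq t$ if
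$s\prec t$ or $s=t$. Thus $d(t)=\#\{s:s\prec t\}$.

\begin{lemma}\label{Lanc}
For $s\le t$, we have $s\preceq t$ if and only if $S(u)\ge S(s)$ for all
$u\in[s,t]$.
\end{lemma}

\begin{proof}
The subtree of $v_s$ consists of $v_s$ and the vertices found while all trials
from step $s$ onwards pop arcs pushed at step $s$ or later. This is so
throughout steps $s,\dots,t-1$ exactly when
$\sum_{j=s}^{u-1}\xi_j(j/n)\le\sum_{j=s}^{u-1}\eta_j$ for all $u\in[s,t]$.
\end{proof}

We use the criterion in Lemma~\ref{Lanc} to define $\prec$ for two other walks.
\begin{itemize}
\item The \emph{walk frozen at} $N<n$ is \eqref{S} with
$\zeta_t=\eta_t-\xi_t(x_t)$, where $x_t:=\min(t,N)/n$. Its increments are at
least the true ones. Hence its depths and its reflection \eqref{I} equal the true
$d(t)$ and $I(t)$ for $t\le N$, and dominate them for $t>N$.
\item The \emph{$\gth$-walk} has the i.i.d.\ increments $\eta_t-\xi_t(\gth)$,
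$t\in\mathbb Z$. It describes a search in which each arc produces a child with
probability $1-\gth$.
\end{itemize}

\begin{remark}
Recovering the depths from the stack is the method of \cite[Section~4]{JJ} and
\cite{JJ2}, and freezing is used in the proof of \cite[Theorem~2.4]{JJ}.
Lemma~\ref{Lanc}, and the time reversal in Lemma~\ref{Lgap} below, are
versions of standard devices for height processes; see \cite{LGLJ}.
\end{remark}

\subsection{A martingale for the depth}
In this subsection $1<\gl\le\infty$, so $\PP(\eta\ge2)>0$. Let
$\gth_0:=1-1/\gl$. For $0\le\gth<\gth_0$, define $z=z(\gth)\in[0,1)$ by
$g(z)=1/(1-\gth)$, that is, $z=\gth+(1-\gth)f(z)$. Put
\begin{equation}\label{qrm}
 q:=1-z,\qquad \rho:=1-f(z)=\frac q{1-\gth},\qquad
 m:=(1-\gth)f'(z)=\frac{f'(z)}{g(z)}.
\end{equation}
Both $q$ and $\rho$ decrease to $0$ as $\gth\uparrow\gth_0$, and
\begin{equation}\label{dz}
 z'(\gth)=\frac{g(z)^2}{g'(z)}=\frac{\rho}{1-m}.
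\end{equation}
We have $g'\ge\PP(\eta\ge2)$. Since each term in the series for $g$ is at most
$1$, also $g'\ge\sum_{j\ge1}(g-j)^+\ge\frac12((g-1)^+)^2$.
Hence $z'\le C$, and $q$ is Lipschitz.

For the $\gth$-walk, $\tau:=\inf\{t>0:S(t)<S(0)\}$ is the size of a
Galton--Watson tree with offspring generating function
$y\mapsto f(\gth+(1-\gth)y)$. This function has the fixed point $f(z)<1$, where
its derivative is $m<1$. Thus \cite[Chapter~I]{AN}
\begin{equation}\label{GW}
 \PP(\tau=\infty)=\rho,\qquad \E[\tau;\tau<\infty]=\frac{1-\rho}{1-m}.
\end{equation}
The search from a single arc ends with probability $\gth+(1-\gth)f(z)=z$.
Therefore the probability that a $\gth$-walk started at $R$ is ever negative is
\begin{equation}\label{w}
 w(R)=f(z)z^R\quad(R\ge0),\qquad w(R)=1\quad(R<0).
\end{equation}
By the Markov property,
\begin{equation}\label{harm}
 \E w\bigl(R+\eta_t-\xi_t(\gth)\bigr)=w(R),\qquad R\ge0.
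\end{equation}

Consider now a frozen walk. The \emph{parent} of $u$ is the largest
$s\in[1,u)$ with $S(s)\le S(u)$, and the \emph{gap} at $u$ is
$G_u:=S(u)-S(s)$. If there is no parent, $G_u:=\infty$.
The ancestors of $t$ are its iterated parents. The next lemma says that they
are not packed too densely in the stack.

\begin{lemma}\label{Lgap}
Let $J$ be an interval of integers, let $t\in J$, and suppose that
$\E\min(G_u,b)\ge2\beta>0$ for all $u\in J$. Then there is a random
$\Lambda_t\ge0$ with $\PP(\Lambda_t>y)\le Ce^{-cy}$, where $C$ and $c$ depend
only on $\beta/b$, such that
\begin{align}
 d(t)-d(s)&\le\Lambda_t+(S(t)-S(s))/\beta
 &&(s\in J,\ s\preceq t),\label{gap1}\\
 \sum_{s\in J,\ s\preceq t}e^{-y(S(t)-S(s))}&\le\Lambda_t+1+\frac1{\beta y}
 &&(y>0).\label{gap2}
\end{align}
\end{lemma}

\begin{proof}
Let $u_0=t,u_1,u_2,\dots$ be the iterated parents. The event $\{u_k=u\}$, and
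on this event $u_0,\dots,u_{k-1}$ and their gaps, are determined by
$\zeta_u,\dots,\zeta_{t-1}$. These are independent of $G_u$.
Consider the variables $\min(G_{u_k},b)$, $k\ge0$, replaced by $b$ once $u_k$ is
undefined or outside $J$. They lie in $[0,b]$, and each has conditional mean at
least $2\beta$ given the earlier ones. By the Azuma--Hoeffding inequality, the
sum of the first $k$ is at most $\beta k$ with probability at most
$e^{-2k\beta^2/b^2}$. Let $\Lambda_t$ be the largest $k\ge0$ for which this
happens. Then $S(t)-S(u_k)\ge\beta(k-\Lambda_t)^+$ whenever $u_k\in J$, which
gives both estimates.
\end{proof}

We have $G_1=\infty$, and $G_u\ge1$ if $\zeta_{u-1}\ge1$. Hence, if
$x_t\le\gth^*<1$, the lemma applies with
\begin{equation}\label{basic}
 J=[1,t],\qquad b=1,\qquad 2\beta=(1-\gth^*)\PP(\eta\ge2).
\end{equation}
Whenever $\beta/b$ is fixed, a union bound shows that
$\Lambda:=\max_t\Lambda_t$ is $O_{L^r}(\log n)$ for every $r$.

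As long as $x_t<\gth_0$, let $z_t,q_t,\rho_t,w_t$ be the quantities in
\eqref{qrm} and \eqref{w} at $\gth=x_t$. Define
\[
 U_t:=\sum_{s\prec t}w_t\bigl(S(t)-S(s)\bigr),\qquad
 Q_t:=\sum_{s\preceq t}e^{-q_t(S(t)-S(s))/4},
\]
and define $M_t$ and $A_t$ by $M_1=A_1=0$ and
\begin{align*}
 \Delta M_t:=M_{t+1}-M_t
 &=\sum_{s\preceq t}\bigl[w_t\bigl(S(t)-S(s)\bigr)
   -w_t\bigl(S(t+1)-S(s)\bigr)\bigr],\\
 A_{t+1}-A_t&=\sum_{s\prec t+1}(w_{t+1}-w_t)\bigl(S(t+1)-S(s)\bigr).
\end{align*}

\begin{lemma}\label{Ldec}
$M_t$ is an $\cF_t$-martingale, and
\begin{equation}\label{dec}
 d(t)=\sum_{1\le s<t}\rho_s+M_t+U_t-A_t .
\end{equation}
Moreover,
\begin{equation}\label{UA}
 0\le U_t\le Q_t,\qquad
 0\le A_{t+1}-A_t\le2\,\frac{q_t-q_{t+1}}{q_{t+1}}\,Q_{t+1}.
\end{equation}
\end{lemma}

\begin{proof}
The martingale property is \eqref{harm}. Let $h_t:=1-w_t$, which vanishes on the
negative integers and has $h_t(0)=\rho_t$. Since $s\prec t+1$ if and only if
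$s\preceq t$ and $S(t+1)\ge S(s)$,
\begin{align*}
 \sum_{s\preceq t}h_t\bigl(S(t+1)-S(s)\bigr)&=d(t+1)-U_{t+1}+A_{t+1}-A_t,\\
 \sum_{s\preceq t}h_t\bigl(S(t)-S(s)\bigr)&=d(t)-U_t+\rho_t .
\end{align*}
The difference of the left sides is $\Delta M_t$, and \eqref{dec} follows.

For $R\ge0$ we have $w(R)=\E z^{R+\eta}$, and
$kz^{k-1}\le ke^{1-qk}\le2q^{-1}e^{-qk/2}$. Hence
\begin{equation}\label{dw}
 0\le w_{t+1}(R)-w_t(R)\le2\,\frac{q_t-q_{t+1}}{q_{t+1}}\,e^{-q_{t+1}R/2}.
\end{equation}
Together with $w_t(R)\le e^{-q_tR}$, this gives \eqref{UA}.
\end{proof}

We use the lemma only for $t$ with $q_t\ge cn^{-1/2}$. Then $q_s\le2q_{s+1}$ for
$s<t$, because $q$ is Lipschitz. Comparison with an integral gives
\begin{equation}\label{sums}
 \sum_{s<t}\frac{q_s-q_{s+1}}{q_{s+1}}\le C\log n,\qquad
 \sum_{s<t}\frac{q_s-q_{s+1}}{q_{s+1}^{j+1}}\le\frac C{q_t^{j}}\quad(j=1,2).
\end{equation}

\subsection{Main result for the depth profile}
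Let $\gl<\infty$, and put
\[
 \iota(\gth):=\gl\gth+\log(1-\gth),
\]
so that $\iota'(\gth)$ is the drift of the $\gth$-walk.
If $\gl>1$, the concave function $\iota$ has its maximum at $\gth_0$ and a zero
$\gth_1\in(\gth_0,1)$. The ratio
\[
 \kappa(\gth):=\frac{\rho(\gth)}{\iota'(\gth)}=\frac{(1-z)g(z)}{g(1)-g(z)}
\]
extends continuously to $[0,\gth_0]$, with $\kappa(\gth_0)=\gl/g'(1)$.
So there is a $C^1$ function $\Phi$ on $[0,\iota(\gth_0)]$ such that
\[
 \Phi(\iota(\gth))=\int_0^\gth\rho(x)\dd x,\qquad
 \Phi'(\iota(\gth))=\kappa(\gth)\qquad(0\le\gth\le\gth_0).
\]
Extend $\Phi$ by $0$ on $[-\infty,0]$; it remains Lipschitz. Define
$\ell:=\Phi\circ\iota$ on $[0,1]$. This function increases on $[0,\gth_0]$,
decreases on $[\gth_0,\gth_1]$, and vanishes on $[\gth_1,1]$.
If $\gl\le1$, put $\ell:=0$ and $\gth_0:=\gth_1:=0$.

\begin{theorem}\label{Tmain}
Let $\gl<\infty$ and $D_n:=\max_{1\le t\le n}|d(t)-n\ell(t/n)|$.
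\begin{enumerate}
\item[(i)] If $\gl\le1$, then $D_n=O_{L^r}(\rn)$ for every $r<\infty$, and
$\E\bd\le\sum_{k=1}^n\gl^k/k$.
\item[(ii)] If $\gl>1$ and $\E\eta^r<\infty$, where $r\ge2$, then
$D_n=O_{L^r}(\rn)$.
\item[(iii)] If $\gl>1$ and $\E\eta^2=\infty$, then $D_n/\rn\to\infty$ in
probability.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): When $v_s$ is found, no arc from $v_s$ or from an unseen vertex has been
examined. So the expected number of paths of length $k$ from $v_s$ through
unseen vertices is
\[
 \prod_{i=0}^{k-1}\frac{\gl(n-s-i)^+}{n}\le\gl^ke^{-ks/n-k(k-1)/(2n)}.
\]
This bounds the expected number of descendants of $v_s$ at distance $k$.
Summing over $s$, we get
\[
 \E\#\{t:d(t)\ge k\}\le\frac nk\,\gl^ke^{-k(k-1)/(2n)}.
\]
Summing over $k$ gives the bound on $\E\bd$. If $\Upsilon\ge2k$, at least $k$
vertices have depth at least $k$. Thus
$\PP(\Upsilon\ge2k)\le nk^{-2}e^{-k(k-1)/(2n)}$, which proves (i).

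\smallskip
(ii): Fix $\gth^*\in(\gth_1,1)$. Since $\ell=0$ on $[\gth_1,1]$, it suffices to
treat the walk frozen at $\fl{n\gth^*}$. We replace $\iota$ on $[\gth^*,1]$ by
its tangent at $\gth^*$, which does not change $\ell$. Then
$\E S(t)=n\iota(t/n)+O(1)$, and by (F1)
\begin{equation}\label{En}
 E_n:=\max_{t\le n}|S(t)-n\iota(t/n)|=O_{L^r}(\rn).
\end{equation}
We use Lemma~\ref{Lgap} with \eqref{basic}, and divide at
$t_*:=\fl{n\gth_0-n^{2/3}}$.

\emph{The range $t\le t_*$.}
Since $g'(1)<\infty$, \eqref{dz} gives $q_{t_*}\ge cn^{-1/3}$. By \eqref{gap2},
$Q_t\le(\Lambda+C)/q_t$. Hence \eqref{dec}, \eqref{UA} and \eqref{sums} yield
\begin{equation}\label{up}
 \max_{t\le t_*}|d(t)-n\ell(t/n)-M_t|=O_{L^r}(n^{1/3}\log n).
\end{equation}
Let $0<\gamma\le1$. By \eqref{w} and $q\le\rho$, we have
$0\le w(j-1)-w(j)\le\rho e^{-\gamma q(j-1)}$ for all integers $j$.
Using \eqref{gap2} and $\rho_t\le\gl q_t$, we obtain
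\begin{equation}\label{dM}
 |\Delta M_t|\le|\zeta_t|e^{\gamma\xi_t(x_t)}\rho_t
 \sum_{s\preceq t}e^{-\gamma q_t(S(t)-S(s))}
 \le C|\zeta_t|e^{\gamma\xi_t(x_t)}(\Lambda_t+1).
\end{equation}
Here $\Lambda_t$, $\eta_t$ and $\xi_t(x_t)$ are independent. For a small fixed
$\gamma$, the right side is therefore bounded in $L^r$. Now (F1) and \eqref{up}
give the result for $t\le t_*$.

\emph{The range $t>t_*$.}
Since $\iota(\gth_0)-\iota(t_*/n)=O(n^{-2/3})$,
\begin{equation}\label{H}
 H:=\max_{t_*\le u\le t\le n}\bigl(S(t)-S(u)\bigr)\le2E_n+Cn^{1/3}.
\end{equation}
By \eqref{gap1}, $t$ has at most $\Lambda+CH$ ancestors after $t_*$.
Let $\mu:=\min_{t_*\le u\le t}S(u)$, and let $a=a(t)$ be the largest $s\le t_*$
with $S(s)\le\mu$. This is the last ancestor of $t$ in $[1,t_*]$, if there is
any. If $a=t_*$ then $S(a)=\mu$, and if $a<t_*$ then $S(a)\le\mu<S(a+1)$. Thus
\begin{equation}\label{down}
 |d(t)-d(a)|\le\Lambda+CH+1,\qquad
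 |S(t)-S(a)|\le H+\max_{1\le u\le n}\eta_u .
\end{equation}
The maximum is $O_{L^r}(n^{1/r})$. As $\Phi$ is Lipschitz,
\[
 n|\ell(t/n)-\ell(a/n)|\le C\bigl(2E_n+|S(t)-S(a)|\bigr),
\]
so the estimate at $t$ follows from the one at $a$, uniformly in $t$.
If $a$ does not exist, then $d(t)\le\Lambda+CH$ and $\mu<S(1)=0$. In that case
$n\iota(t/n)\le E_n+H$, and so $n\ell(t/n)\le C(E_n+H)$. This proves (ii).

\smallskip
(iii): Choose $0<\gth<\gth_0<\gth'<\gth_1$ with $\ell(\gth)=\ell(\gth')$. Let
$t_1,t_2,t_3$ be the integer parts of $n\gth,n\gth_0,n\gth'$. Let
$\mu:=\min_{t_2\le t\le t_3}S(t)$, and let $u$ be the first time in $[t_2,t_3]$
at which it is attained.

Fix $K$ and suppose that $D_n\le K\rn$. Then $d(t_3)<d(t_2)$, so
$t_2\not\prec t_3$ and $u>t_2$. Also $d(u)>0$, so $u$ has a parent $a$. It
satisfies $a<t_2$ and $S(a)\le\mu<S(a+1)$. Since $u\preceq t_3$ and
$\ell\ge\ell(\gth)$ on $[\gth,\gth']$, the depth $d(a)=d(u)-1$ is within
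$K\rn+C$ of $n\ell(\gth)$. Since $\ell$ increases on $[0,\gth_0]$ and
$\ell'(\gth)>0$, this forces $|a-t_1|\le K'\rn$ for a constant $K'$. Hence
$|\mu-S(t_1)|\le\sum_{|s-t_1|\le K'\rn}|\zeta_s|$, and this sum has mean
$O(\rn)$. So for every $y>0$,
\begin{equation}\label{nec}
 \PP(D_n\le K\rn)\le\PP\bigl(|\mu-S(t_1)|\le y\rn\bigr)+C_K/y .
\end{equation}

Now $\mu-S(t_1)$ is the sum of $\sum_{t_1\le s<t_2}\eta_s$ and an independent
variable. Let $\phi$ be the characteristic function of $\eta$. The variance is
infinite, so Fatou's lemma gives $(1-|\phi(x)|^2)/x^2\to\infty$ as $x\to0$.
Moreover, $|\phi|$ is periodic, and less than $1$ except at its periods. Thus
\[
 \sup_j\PP(\eta_1+\dots+\eta_k=j)\le\frac1{2\pi}\int_{-\pi}^\pi|\phi(x)|^k\dd x
 =o(k^{-1/2}).
\]
The probability on the right of \eqref{nec} therefore tends to $0$. Let
$y\to\infty$.
\end{proof}

\subsection{Asymptotic normality}
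For $1<\gl\le\infty$ and $\gth\le\gth_0$, let
\begin{equation}\label{sig}
 \sigma^2(\gth):=\int_0^\gth\rho(1-\rho)\frac{1+m}{1-m}\dd x,
\end{equation}
where $\rho$ and $m$ are evaluated at $x$. This is at most $2$, by \eqref{dz}.
When $d$, $M$ and $S$ are evaluated at $\fl{n\gth}=0$, we read them as $0$.

\begin{lemma}\label{Lbulk}
Let $1<\gl\le\infty$ and $\gth^*<\gth_0$. Let $\gth\mapsto\psi(\gth,\omega_0)$
be a continuous map from $[0,\gth^*]$ to the centred variables in $L^2$.
Then the finite-dimensional distributions of
\[
 n^{-1/2}\Bigl(M_{\fl{n\gth}},\ \sum_{1\le t<n\gth}\psi(t/n,\omega_t)\Bigr),
 \qquad 0\le\gth\le\gth^*,
\]
converge to those of a centred Gaussian process with independent increments.
At time $\gth$, its coordinates have variances $\sigma^2(\gth)$ and
$\int_0^\gth\E\psi(x,\omega_0)^2\dd x$, and covariance
\begin{equation}\label{cov}
 -\int_0^\gth\E\Bigl[\sum_{0\le t<\tau}\psi(x,\omega_t);\ \tau<\infty\Bigr]\dd x,
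\end{equation}
where $\tau$ refers to the $x$-walk.
\end{lemma}

\begin{proof}
Let $t\le n\gth^*$. Here $q_t\ge c$, so \eqref{UA}, \eqref{gap2} and
\eqref{basic} give $\E(U_t+A_t)\le C$. By \eqref{dec} we may thus replace $M_t$
by $d(t)-\E d(t)$.

Let $\tau_s:=\inf\{j>0:S(s+j)<S(s)\}$, and for fixed $k$ let
$d_k(t):=\sum_{s<t-k}\ind{\tau_s>k}$. Since $d(t)=\sum_{s<t}\ind{\tau_s>t-s}$,
\[
 d_k(t)-d(t)=\sum_{j>k}\ \sum_{s\le t-j}\ind{\tau_s=j}+O(k).
\]
The increments involved dominate those of the $\gth^*$-walk, which have positive
mean and a geometric lower tail. Chernoff's bound gives
$\PP(\tau_s=j)\le e^{-cj}$. For each $j$, the indicators in the inner sum are
$j$-dependent, so that sum has variance at most $(2j+1)ne^{-cj}$. Consequently
\begin{equation}\label{loc}
 \Var\bigl(d_k(t)-d(t)\bigr)^{1/2}\le Ce^{-ck}\rn+Ck.
\end{equation}

The pairs $(\ind{\tau_s>k},\psi(s/n,\omega_s))$ are $k$-dependent. Their squares
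are uniformly integrable, which gives the Lindeberg condition. On a window of
bounded length around $s$, the increments agree with those of the $(s/n)$-walk
with probability $1-O(1/n)$. So the covariances of the partial sums, divided by
$n$, are Riemann sums up to $o(1)$. They converge to the integrals over $x$ of
the corresponding sums of covariances over all lags for the $x$-walk.
By (F4) and the Cram\'er--Wold device, the lemma holds with
$d_k-\E d_k$ in place of $M$ and with these covariances.

The estimate \eqref{loc} holds also for each $x$-walk with $x\le\gth^*$. We may
therefore let $k\to\infty$ \cite[Theorem~3.2]{Bill}, and compute the
covariances with $\ind{\tau_s=\infty}$. For $j\ge1$,
\[
 \Cov\bigl(\ind{\tau_0=\infty},\ind{\tau_j=\infty}\bigr)
 =\rho\PP(\tau>j)-\rho^2=\rho\PP(j<\tau<\infty).
\]
By \eqref{GW}, the sum over all lags is $\rho(1-\rho)\bigl(1+2m/(1-m)\bigr)$,
as in \eqref{sig}. Finally, the covariance of $\ind{\tau=\infty}$ and
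$\psi(x,\omega_t)$ is $0$ for $t<0$. For $t\ge0$ it is
$-\E[\psi(x,\omega_t);t<\tau<\infty]$, because $\{\tau\le t\}\in\cF_t$.
This gives \eqref{cov}.
\end{proof}

Assume now $\gl>1$ and $\E\eta^2<\infty$. Let $(X,W)$ be the continuous centred
Gaussian process on $[0,\gth_1]$ with independent increments such that $X$ is
constant on $[\gth_0,\gth_1]$ and
\begin{align}
 \Var X(\gth)&=\sigma^2(\gth)&&(\gth\le\gth_0),\notag\\
 \Var W(\gth)&=\int_0^\gth\Bigl(\Var\eta+\frac x{(1-x)^2}\Bigr)\dd x
 &&(\gth\le\gth_1),\notag\\
 \Cov\bigl(X(\gth),W(\gth)\bigr)
 &=\int_0^\gth(1-\rho)\Bigl(\frac1{1-x}+\frac{\iota'(x)}{1-m}\Bigr)\dd x
 &&(\gth\le\gth_0).\label{XW}
\end{align}
For $\gth\in[0,\gth_1]$, let $\cth$ be the point of $[0,\gth_0]$ with
$\iota(\cth)=\iota(\gth)$. Thus $\cth=\gth$ for $\gth\le\gth_0$.

\begin{theorem}\label{Tfclt}
If $\gl>1$ and $\E\eta^2<\infty$, then, in the Skorohod space $D[0,\gth_1)$,
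\[
 \frac{d(\fl{n\gth})-n\ell(\gth)}{\rn}\dto
 Z(\gth):=X(\cth)+\kappa(\cth)\bigl(W(\gth)-W(\cth)\bigr).
\]
\end{theorem}

\begin{proof}
We keep the notation from the proof of Theorem~\ref{Tmain}(ii), and put
\[
 X_n(\gth):=n^{-1/2}M_{\min(\fl{n\gth},t_*)},\qquad
 W_n(\gth):=n^{-1/2}\bigl(S(\fl{n\gth})-\E S(\fl{n\gth})\bigr).
\]
These are martingales on $[0,1]$. By \eqref{dM}, their increments over an
interval of length $\delta$ have variances at most $C(\delta+1/n)$.

Apply Lemma~\ref{Lbulk} with
$\psi(\gth,\omega_t)=\eta_t-\xi_t(\gth)-\iota'(\gth)$. By lack of memory,
the undershoot $S(0)-S(\tau)$ of the $x$-walk has mean $1/(1-x)$ given
$\tau<\infty$. With \eqref{GW}, this turns \eqref{cov} into \eqref{XW}.
The variance bound extends the convergence to $\gth=\gth_0$. The later
increments of $W_n$ are independent of the past, and the classical central
limit theorem applies to them. So $(X_n,W_n)$ has Gaussian finite-dimensional
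limits on $[0,1]$, given by $(X,W)$ on $[0,\gth_1]$.

Tightness follows from the martingale property, as in \cite{Aldous}. If $Y_n$
is $X_n$ or $W_n$, Doob's inequality gives
\[
 \PP\Bigl(\sup_{\gth\le x\le\gth+\delta}|Y_n(x)-Y_n(\gth)|>2\eps\Bigr)
 \le\eps^{-1}\E\bigl(|Y_n(\gth+\delta)-Y_n(\gth)|-\eps\bigr)^+.
\]
The right side converges to the same expression for a normal variable of
variance at most $C\delta$, which is $o(\delta)$. Hence $(X_n,W_n)$ converges in
distribution to a continuous limit.

Next, for $t_*\le u\le t\le n$,
\[
 S(t)-S(u)=n\bigl(\iota(t/n)-\iota(u/n)\bigr)
 +\rn\bigl(W_n(t/n)-W_n(u/n)\bigr)+O(1).
\]
The first term is at most $Cn^{1/3}$, and at most $-c\delta^2n$ if
$t-u\ge\delta n$. The asymptotic equicontinuity of $W_n$ thus improves \eqref{H}
to
\begin{equation}\label{Hsmall}
 H=\op(\rn).
\end{equation}
Also $\max_{1\le u\le n}\eta_u=\op(\rn)$, since $\E\eta^2<\infty$.

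Fix $\gth'<\gth_1$. What follows is uniform in $t_*<t\le n\gth'$, and
$\gth:=t/n$. By \eqref{En}, w.h.p.\ $S>0$ on this range, so $a=a(t)$ exists.
By \eqref{down}, $d(t)=d(a)+\op(\rn)$ and
\[
 n\bigl(\iota(a/n)-\iota(\gth)\bigr)
 =\rn\bigl(W_n(\gth)-W_n(a/n)\bigr)+\op(\rn).
\]
In particular $a/n-\cth=\op(1)$, because the inverse of $\iota$ on $[0,\gth_0]$
is uniformly continuous. Applying \eqref{up} at $a$ and the mean value theorem
to $\Phi$, we obtain
\begin{equation}\label{lin}
\begin{gathered}
 d(t)=n\ell(\gth)+\rn Z_n(\gth)+\op(\rn),\\
 Z_n(\gth):=X_n(\cth)+\kappa(\cth)\bigl(W_n(\gth)-W_n(\cth)\bigr).
\end{gathered}
\end{equation}
For $t\le t_*$, \eqref{lin} follows directly from \eqref{up}. This proves the
theorem.
\end{proof}

\begin{corollary}\label{Cav}
If $\gl>1$ and $\E\eta^2<\infty$, then
\begin{equation}\label{avd}
 \bd=n\int_0^1\ell(\gth)\dd\gth+\rn\int_0^{\gth_1}Z_n(\gth)\dd\gth+\op(\rn).
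\end{equation}
In particular, the average depth is asymptotically normal.
\end{corollary}

\begin{proof}
Use \eqref{lin} for $t/n\le\gth_1-\delta$. By Theorem~\ref{Tmain}, the range
$|t/n-\gth_1|\le\delta$ contributes an error $O_{L^2}(\delta\rn)$.
By \eqref{En}, w.h.p.\ $a(t)$ exists for no $t>(\gth_1+\delta)n$, and then
$d(t)\le\Lambda+CH=\op(\rn)$ in that range. Let $\delta\to0$.
\end{proof}

\section{The height without moment conditions}\label{Sheight}

When the variance is infinite, the bound \eqref{dM} is not in $L^2$. On the
other hand, the gaps become large near $\gth_0$, and we show that this
compensates.

In the next two lemmas, $1<\gl\le\infty$ and $\E\eta^2=\infty$. Fix $\eps>0$,
and let $N$ be the largest integer below $n\gth_0$ with
$q(N/n)\ge\eps n^{-1/2}$. Then $N/n\to\gth_0$ and, since $q$ is Lipschitz,
$q(N/n)\sim\eps n^{-1/2}$. We use the walk frozen at this $N$, for which
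Lemma~\ref{Ldec} applies to all $t\le n$. Constants may depend on $\eps$.

\begin{lemma}\label{Lsparse}
\textup{(a)} For each fixed $K>0$,
\[
 \Xi_K:=\max_{t\le n}\Bigl(Q_t-\frac1{Kq_t}\Bigr)^+=O_{L^2}(\log n).
\]
\textup{(b)} We have $\rho_t\E U_t\le C$ for all $t\le n$.
\end{lemma}

\begin{proof}
We first compare the gaps with those of a $\gth$-walk, $\gth<\gth_0$. For that
walk, allow parents at all integer times. Let $G(\gth)$ be the gap at $0$, and
$\Gamma(\gth)$ the distance from $0$ to its parent.

The parent is $-k$ and the gap is $r$ exactly when the following holds for some
$j$: $\eta_{-k}=j+1+r$, the search from the first $j$ of these arcs ends after
finding $k-1$ vertices, and the next trial succeeds. Translating and summing
over $k$, we get
\begin{equation}\label{Glaw}
 \PP(G(\gth)=r)=(1-\gth)\sum_{j\ge0}z^j\PP(\eta=j+1+r)\le1-\gth .
\end{equation}
Also, $\PP(\Gamma(\gth)>k)$ is the probability that $k$ is a strict descending
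ladder epoch of the walk from time $0$, counting $0$ as one. So
$\E\Gamma(\gth)=1/\rho$, by \eqref{GW}.

At the positive times among $u-k,\dots,u-1$, the frozen walk and the $x_u$-walk
have the same increments except with probability at most $k^2/(n(1-x_u))$.
Hence $G_u$ is at least the gap of the $x_u$-walk at $u$, except with
probability at most
\begin{equation}\label{err}
 \frac{k^2}{n(1-x_u)}+\PP\bigl(\Gamma(x_u)>k\bigr).
\end{equation}
We claim that, for a suitable $k$, this is $o(1)$ uniformly in $u\le n$.
If $\gl<\infty$, take $k=\fl{n^{1/3}}$. We have
$\Gamma(x_u)\le\Gamma(\gth_0)$, which is a.s.\ finite because the $\gth_0$-walk
has mean zero. If $\gl=\infty$, let $y:=n(1-x_u)\rho_u^2=nq_u^2/(1-x_u)$.
For any fixed $\delta>0$ we have $y\ge nq(1-\delta)^2$ if $x_u\le1-\delta$, and
$y\ge\eps^2/\delta$ otherwise. So $y\to\infty$ uniformly, and
$k=\lceil y^{1/3}/\rho_u\rceil$ makes \eqref{err} at most $5y^{-1/3}$.

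\smallskip
(a): Let $\gth\uparrow\gth_0$ in \eqref{Glaw}. If $\gl=\infty$, then
$G(\gth)\to\infty$ in probability. If $\gl<\infty$, then
$\PP(G(\gth)=r)\to\PP(\eta>r)/\gl$, a distribution with infinite mean.
In both cases the comparison above gives $b$ and $\gth'\in(0,\gth_0)$ such that
$\E\min(G_u,b)\ge8K$ for all $u\in J:=[u_0,n]$, where
$u_0:=\lceil n\gth'\rceil$. By \eqref{gap2}, the terms of $Q_t$ with $s\in J$ sum
to at most $\Lambda+1+1/(Kq_t)$.

Fix $\gth''\in(\gth',\gth_0)$. For $t\le n\gth''$ we have $q_t\ge c$, and
\eqref{gap2} with \eqref{basic} shows that the maximum of these $Q_t$ is
$O_{L^2}(\log n)$. It remains to bound the terms with $s<u_0$ when $t>n\gth''$.
Such an ancestor has $S(s)\le S(u_0)$. By Chernoff's bound, there is $c_1>0$
such that $S(\fl{n\gth''})-S(u_0)\ge2c_1n$ except with probability $e^{-cn}$.
The later increments dominate those of the $x_N$-walk. By \eqref{w}, that walk
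ever falls more than $c_1n$ below its starting point with probability at most
$e^{-c\sqrt n}$. Outside these two events, the terms in question sum to at most
$ne^{-c_1nq_N/4}\le1$ for every $t>n\gth''$. They always sum to at most $n$, and
(a) follows.

\smallskip
(b): If $\gl<\infty$ or $x_t\le7/8$, then $\rho_t\le Cq_t$, and \eqref{gap2} with
\eqref{basic} suffices. Otherwise put $\delta:=1-x_t$, so that
$q_t=\delta\rho_t$. Let $J:=\{u\le t:x_u\ge1-2\delta\}$ and
$b:=\fl{1/(4\delta)}$. By \eqref{Glaw} and the comparison,
$\PP(G_u\ge b)\ge1/3$ for $u\in J$. So \eqref{gap2} holds with $\beta=b/6$, and
the terms of $U_t$ with $s\in J$ sum to at most $\Lambda_t+1+48/\rho_t$.

The other terms sum to at most $nz_t^{S(t)-S(\min J)}$. For $u<t$,
\[
 \E z_t^{\zeta_u}=\frac{1-\rho_t}{1-q_t/(1-x_u)}\le1 .
\]
This is at most $1-\rho_t/3$ when $1-x_u\ge3\delta/2$, which holds for at least
$\delta n/2-1$ indices in $J$. These terms thus have total mean at most
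$Cne^{-nq_t/6}=o(1)$.
\end{proof}

By \eqref{UA}, \eqref{sums} and Lemma~\ref{Lsparse}(a),
$\max_t(U_t+A_t)\le C\Xi_K\log n+C/(Kq_N)$, with $C$ independent of $K$.
Since $K$ is arbitrary,
\begin{equation}\label{UAsmall}
 \E\max_{t\le n}(U_t+A_t)^2=o(n).
\end{equation}

\begin{lemma}\label{Lvar}
There is a constant $C$ such that, for every $\gth\in[0,\gth_0)$,
\[
 \limsup_{n\to\infty}\frac1n\E\bigl(M_n-M_{\fl{n\gth}}\bigr)^2
 \le C(\gth_0-\gth).
\]
\end{lemma}

\begin{proof}
Continue the walk from time $t$ as an $x$-walk, and let $Y_t(x)$ be the number
of $s\prec t$ such that the continued walk ever goes below $S(s)$. Let
$\cV_t(x):=\Var(Y_t(x)\mid\cF_t)$. If $R_1\le R_2\le\cdots$ are the numbers
$S(t)-S(s)$, $s\prec t$, then $\PP(Y_t(x)\ge k\mid\cF_t)=w(R_k)$, with $w$ taken
at $x$. Hence
\begin{equation}\label{Ymom}
 \E[Y_t(x)\mid\cF_t]=\sum_kw(R_k),\qquad
 \E[Y_t(x)^2\mid\cF_t]=\sum_k(2k-1)w(R_k).
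\end{equation}

Take $x=x_t$, so that the first step of the continuation is $\zeta_t$. Let
$\chi$ be the indicator that the continuation never goes below $S(t)$. The
number of $s\preceq t$ such that it never goes below $S(s)$ is
\[
 d(t)-Y_t(x_t)+\chi=d(t+1)-Y_{t+1}(x_t).
\]
The conditional means of this number given $\cF_{t+1}$ and given $\cF_t$ differ
by $\Delta M_t$. Given $\cF_t$, the variables $\chi$ and $Y_t(x_t)$ have means
$\rho_t$ and $U_t$, and their product is $0$. The law of total variance
therefore gives the identity
\begin{equation}\label{ident}
 \E(\Delta M_t)^2=\rho_t(1-\rho_t)+2\rho_t\E U_t
 +\E\cV_t(x_t)-\E\cV_{t+1}(x_t).
\end{equation}

The last two terms almost telescope. Since the $R_k$ increase,
$ke^{-q_tR_k/4}\le Q_t$, and so $\sum_kke^{-q_tR_k/2}\le Q_t^2$. The first moment
in \eqref{Ymom} increases with $x$. Hence \eqref{dw} gives
\[
 \cV_t(x_t)\le2Q_t^2,\qquad
 \cV_{t+1}(x_{t+1})-\cV_{t+1}(x_t)
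 \le4\,\frac{q_t-q_{t+1}}{q_{t+1}}\,Q_{t+1}^2 .
\]
Sum \eqref{ident} over $\max(1,\fl{n\gth})\le t<n$. By \eqref{sums}, the terms
with $\cV$ contribute at most $C\E\Xi_K^2\log n+C/(Kq_N)^2$ for every $K$, and
thus at most $o(n)$. The remaining terms are bounded, by
Lemma~\ref{Lsparse}(b). This finishes the proof if $\gl=\infty$, since then
$\gth_0=1$. If $\gl<\infty$, note in addition that for $t\ge N$ the remaining
terms are at most $\gl q_N(1+2\E Q_t)$. This is $o(1)$ uniformly, by
Lemma~\ref{Lsparse}(a).
\end{proof}

Recall that $z(0)$ is the smallest root of $f(z)=z$ in $[0,1]$.

\begin{theorem}\label{Theight}
For every outdegree distribution with $1<\gl\le\infty$,
\[
 \Upsilon=\upsilon n+O_{L^2}(\rn)\qquad\text{and}\qquad
 \frac{\Upsilon-\upsilon n}{\sqrt n}\dto N(0,\sigma^2),
\]
where
\begin{align}
 \upsilon&:=\int_{z(0)}^1\Bigl(1-\frac{(1-z)f'(z)}{1-f(z)}\Bigr)\dd z,
 \label{ups}\\
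 \sigma^2&:=\int_{z(0)}^1f(z)\Bigl(1+\frac{(1-z)f'(z)}{1-f(z)}\Bigr)\dd z>0.
 \label{sigma}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{dz}, $\upsilon=\int_0^{\gth_0}\rho(x)\dd x$ and
$\sigma^2=\sigma^2(\gth_0)$.

Suppose first that $\E\eta^2<\infty$. The function $\ell$ has its unique maximum
$\upsilon$ at $\gth_0$. Theorem~\ref{Tmain} gives the $L^2$ bound, and shows for
each $\delta>0$ that w.h.p.\ the height is attained with
$|t/n-\gth_0|\le\delta$. Since $Z$ is continuous and $Z(\gth_0)=X(\gth_0)$, the
limit follows from Theorem~\ref{Tfclt} on letting $\delta\to0$.

Suppose now that $\E\eta^2=\infty$, and let $\hat d$ be the depth process of the
walk frozen at $N$. Then $\hat d(N)\le\Upsilon\le\max_{t\le n}\hat d(t)$.
The sums $P_t:=\sum_{1\le s<t}\rho_s$ increase. Since
\[
 n\int_{N/n}^{\gth_0}\rho(x)\dd x\le(n-N)\rho_N=nq_N,
\]
both $P_N$ and $P_n$ are within $2\eps\rn$ of $\upsilon n$. By
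Lemma~\ref{Lvar} with $\gth=0$ and Doob's inequality,
$\max_t|M_t|=O_{L^2}(\rn)$. The $L^2$ bound now follows from \eqref{dec} and
\eqref{UAsmall}.

Let $0<\gth<\gth_0$ and $t_1:=\fl{n\gth}$. Then $P_{t_1}\le(\upsilon-c)n$, so
w.h.p.\ $\hat d$ attains its maximum after $t_1$. Consequently
\[
 |\Upsilon-\upsilon n-M_{t_1}|
 \le\max_{t_1\le t\le n}|M_t-M_{t_1}|+2\eps\rn+\op(\rn).
\]
By Lemma~\ref{Lbulk}, $n^{-1/2}M_{t_1}\dto N(0,\sigma^2(\gth))$. By
Lemma~\ref{Lvar} and Doob's inequality, the maximum has second moment at most
$C(\gth_0-\gth)n+o(n)$. Let $n\to\infty$, then $\gth\uparrow\gth_0$, and finally
$\eps\downarrow0$.
\end{proof}

\section{Types of arcs}\label{Sarcs}

Let $\sT,\sB,\sF,\sC$ be the numbers of tree, back, forward and cross arcs.
Put
\[
 b_0:=\gl\int_0^1\ell(x)\dd x,\qquad
 f_0:=\int_0^1\iota^+(x)\dd x=(\gl-1)\gth_1-\frac\gl2\gth_1^2 .
\]

\begin{theorem}\label{Tarcs}
If $\E\eta^2<\infty$, then
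\[
 n^{-1/2}\Bigl((\sT,\sB,\sF,\sC)
 -n\bigl(\tfrac\gl2-f_0,\ b_0,\ f_0,\ \tfrac\gl2-b_0\bigr)\Bigr)
\]
converges in distribution to a centred normal vector. If $\gl>1$ and
$\Var\eta>0$, its covariance matrix is nonsingular.
\end{theorem}

\begin{proof}
For an arc $e$, let $s_e$ and $t_e$ be the steps in which it is pushed and
popped, and let $V_e$ be the uniform variable of the trial that pops it.

\emph{The stack.}
The proofs of \eqref{En} and \eqref{Hsmall} are valid also for $\gl\le1$, with
$t_*=1$. By \eqref{I}, $\max_t|I(t)-n\iota^+(t/n)|=\Op(\rn)$. Uniformly for
$t/n\le\gth_1-\delta$, we have $I(t)=S(t)+\op(\rn)$, since $\iota>0$ on
$(0,\gth_1)$ and $W_n$ is asymptotically equicontinuous. Uniformly for
$t/n\ge\gth_1+\delta$, w.h.p.\ $I(t)\le H$. As in Corollary~\ref{Cav}, it follows
that
\begin{equation}\label{avI}
 \bI:=\frac1n\sum_tI(t)=nf_0+\rn\int_0^{\gth_1}W_n(\gth)\dd\gth+\op(\rn).
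\end{equation}
For $\gl\le1$, \eqref{avd} holds too, with both integrals equal to $0$, by
Theorem~\ref{Tmain}(i).

The arc $e$ is counted by $I(u)$ exactly when $s_e<u\le t_e$. Hence
$\sum_e(t_e-s_e)=n\bI$, and
\[
 \#\{e:s_e<s,\ t_e\ge t\}=
 \begin{cases}
 \min_{s\le u\le t}I(u),&s\le t,\\
 I(t)+\sum_{t\le u<s}\eta_u,&s>t.
 \end{cases}
\]
So the measure $n^{-1}\sum_e\delta_{(s_e/n,t_e/n)}$ converges weakly in
probability to a deterministic measure $\nu$ on $\{0\le x\le y\le1\}$.
Its first marginal is $\gl\dd x$, its second marginal has no atoms, and
$\nu([0,x)\times[y,1])=\min_{[x,y]}\iota^+$ for $x\le y$. In particular, the part
of $\nu$ with $y\le\gth_0$ lies on the diagonal, and
$\nu\{x<\gth_0<y\}=\iota(\gth_0)$.

\emph{Linearization.}
When an arc from $v_s$ is popped in step $t$, list the vertices found so far
with the ancestors of $v_s$ first and the others in order of discovery. The arc
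is then a back arc, cross arc, loop, forward arc or tree arc according as
$nV_e$ lies in
\[
 (0,d(s)],\quad(d(s),s-1],\quad(s-1,s],\quad(s,t],\quad(t,n].
\]
The number of loops has mean $\gl$, so we may count them as cross arcs.

Fix real coefficients, and let
$\Sigma:=\alpha_T\sT+\alpha_B\sB+\alpha_F\sF+\alpha_C\sC$. For $x\le y$, let
$\varphi(x,y,\cdot)$ take the values $\alpha_B,\alpha_C,\alpha_F,\alpha_T$ on
$(0,\ell(x)]$, $(\ell(x),x]$, $(x,y]$, $(y,1]$. Let $\varphi^\circ(x,y,\cdot)$ be
this function minus its integral, and let
\[
 k(x):=(\alpha_B-\alpha_C)\ell(x)+\alpha_Cx+\alpha_T(1-x).
\]
We now use the filtration that reveals the $\eta_t$ and the trials one at a
time. Just before an arc $e$ with $s_e=s$ and $t_e=t$ is popped, its
contribution to $\Sigma$ has conditional mean
\[
 (\alpha_B-\alpha_C)\frac{d(s)}n+\alpha_C\frac sn
 +\alpha_T\Bigl(1-\frac sn\Bigr)+(\alpha_F-\alpha_T)\frac{t-s}n .
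\]
Add and subtract these means, and write $\eta_s=\gl+(\eta_s-\gl)$ in their sum.
In the two martingales that appear, (F2) lets us replace $d(s)/n$ by
$\ell(s/n)$. This gives
\begin{multline}\label{Sigma}
 \Sigma=\sum_e\varphi^\circ\Bigl(\frac{s_e}n,\frac{t_e}n,V_e\Bigr)
 +\sum_tk\Bigl(\frac tn\Bigr)(\eta_t-\gl)\\
 +\gl(\alpha_B-\alpha_C)\bd+(\alpha_F-\alpha_T)\bI
 +\frac\gl2(\alpha_C+\alpha_T)n+\op(\rn).
\end{multline}

Insert \eqref{avd} and \eqref{avI}. The terms of order $n$ give the centring in
the theorem; let $\Sigma^\circ$ be $\Sigma$ minus these terms. The terms with
$X_n$ equal $\rn L(X_n)$, for a fixed linear functional $L$ that is continuous
in the uniform norm. The terms with $W_n$ equal
$\sum_tj(t/n)(\zeta_t-\E\zeta_t)+\op(\rn)$, for a continuous function $j$ that
vanishes on $[\gth_1,1]$. Furthermore,
\[
 \xi_t(y)-\E\xi_t(y)=\sum_{i\le\xi_t(y)}\Bigl(1-\frac{\ind{V_{t,i}>y}}{1-y}\Bigr).
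\]
The number of idle trials before step $t\le n\gth_1$ is $I(t)-S(t)=\Op(\rn)$,
so they are negligible by (F2). Put
\[
 \varphi^*(x,y,v):=\varphi^\circ(x,y,v)+j(y)\Bigl(\frac{\ind{v>y}}{1-y}-1\Bigr).
\]
This function is bounded and has integral $0$ over $v$. We have shown that
\begin{equation}\label{Sigma2}
 \Sigma^\circ=\rn L(X_n)+\sum_t(k+j)\Bigl(\frac tn\Bigr)(\eta_t-\gl)
 +\sum_e\varphi^*\Bigl(\frac{s_e}n,\frac{t_e}n,V_e\Bigr)+\op(\rn).
\end{equation}

\emph{Steps before $n\gth_0$.}
This part is absent if $\gl\le1$. For the arcs with $t_e<n\gth_0$ we may
replace $s_e$ by $t_e$, by (F2) and the diagonal property of $\nu$. We may also
add the corresponding terms for the idle trials. These steps then contribute
$\sum_{t<n\gth_0}\psi(t/n,\omega_t)$ to the sums in \eqref{Sigma2}, where
\[
 \psi(\gth,\omega_t):=(k+j)(\gth)(\eta_t-\gl)
 +\sum_{i\le\xi_t(\gth)}\varphi^*(\gth,\gth,V_{t,i}).
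\]
This is centred, by Wald's identity, and $L^2$-continuous on $[0,\gth_0]$.
By Lemma~\ref{Lbulk} with $\gth^*\uparrow\gth_0$, and the tightness of $X_n$, the
variable
\begin{equation}\label{first}
 L(X_n)+n^{-1/2}\sum_{t<n\gth_0}\psi(t/n,\omega_t)
\end{equation}
has a centred normal limit.

\emph{Later steps.}
Their contribution to \eqref{Sigma2}, divided by $\rn$, is a martingale
satisfying the Lindeberg condition. Its predictable variation converges in
probability to
\begin{equation}\label{var2}
 \Var\eta\int_{\gth_0}^1(k+j)^2\dd x
 +\int_{y>\gth_0}\int_0^1\varphi^*(x,y,v)^2\dd v\dd\nu(x,y).
\end{equation}
So (F3) applies. The hypotheses of (F3) remain true after conditioning on any
events that are determined by the earlier steps and have probabilities bounded
away from $0$. Hence this part is asymptotically independent of \eqref{first}.
Thus $n^{-1/2}\Sigma^\circ$ has a centred normal limit, and the Cram\'er--Wold
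device gives the joint convergence.

\emph{Nonsingularity.}
Let $\gl>1$ and $\Var\eta>0$, and suppose that \eqref{var2} vanishes.
On the set $\{\gth_1<x\le y<1\}$, which has positive $\nu$-measure, we have
$j(y)=\ell(x)=0$. The second term of \eqref{var2} thus forces
$\alpha_C=\alpha_T$. Then $k+j=\alpha_T$ on $(\gth_1,1)$, and the first term
forces $\alpha_T=0$. Finally, $0<\ell(x)<x<y$ on the set $\{0<x<\gth_0<y\}$,
which also has positive measure. Hence $\alpha_B=\alpha_F=\alpha_C=0$.
\end{proof}

\begin{remark}\label{Rsub}
For $\gl\le1$, $\nu$ lies on the diagonal, and \eqref{var2} shows that the
limiting variance of $n^{-1/2}\Sigma^\circ$ is
\[
 \frac{\Var\eta}3\bigl(\alpha_T^2+\alpha_T\alpha_C+\alpha_C^2\bigr)
 +\frac\gl6(\alpha_T-\alpha_C)^2 .
\]
In this case $\sB$ and $\sF$ vanish on the scale $\rn$.
\end{remark}

\section{Some special outdegree distributions}\label{Sspecial}

\subsection{Geometric outdegrees}
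For $f(z)=1/(1+\gl-\gl z)$ with $\gl>1$, \eqref{sigma} gives
$\sigma^2=\gl^{-1}-\gl^{-2}+\gl^{-1}\log\gl$, as in \cite[Theorem~2.11]{JJ}.
Theorem~\ref{Tarcs} proves \cite[Conjecture~2.17]{JJ} on the scale $\rn$ for
every $\gl$, with a nonsingular limit if $\gl>1$.

For $\gl<1$, no other scaling gives a nonsingular normal limit. Indeed,
$\E\sB=\E\sF=\gl\E\bd$ by \cite[Theorem~2.18]{JJ}, and this is bounded by
Theorem~\ref{Tmain}(i). For $\gl=1$, there is such a scaling.

\begin{theorem}
Let $\eta$ be geometric on $\{0,1,\dots\}$ with $\gl=1$, and let
$l_n:=\frac13\log n$. Then
\[
 \Bigl(\frac{\sT-n/2}{\sqrt n},\ \frac{\sC-n/2}{\sqrt n},\
 \frac{\sB-l_n}{\sqrt{l_n}},\ \frac{\sF-l_n}{\sqrt{l_n}}\Bigr)
\]
converges in distribution to a centred normal vector. The variances are
$\frac56,\frac56,1,1$, the first two coordinates have covariance $\frac16$, and
all other covariances are $0$.
\end{theorem}

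\begin{proof}
We first show that
\begin{equation}\label{logs}
 \bd=l_n+\Op(1),\qquad\bI=l_n+\Op(1).
\end{equation}
By \cite[(2.6)--(2.8)]{JJ} and Section~\ref{SSwalk}, both $R=d$ and $R=I$ satisfy
$R(t+1)=(R(t)+\chi_t)^+$. Here the $\chi_t$ are independent and stochastically
decreasing, with means $-\mu_t$, where $\mu_t:=t/(n-t)$. For $t\le n/2$ they have
uniformly bounded exponential moments, and $\E\chi_t^2=2+O(t/n)$. The undershoot
$J_t:=(R(t)+\chi_t)^-$ is geometric given that it is positive, so
$\E J_t^2\le C\E J_t$ for $t\le n/2$.

We have $R(t)=\max_{s\le t}\sum_{u=s}^{t-1}\chi_u$. For $t\le n/2$ and
$y=ct/n$ with $c$ small, $\prod_{u=s}^{t-1}\E e^{y\chi_u}\le1$ for every $s$. The
maximal inequality for the exponential martingale gives
$\PP(R(t)\ge x)\le e^{-yx}$, and so $\E R(t)^2\le C(n/t)^2$. Freezing at $n/2$
extends this bound to $t>n/2$. Doob's inequality gives $\E R(t)^2\le Ct$ for
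$t\le n/2$. Hence the times outside $[n^{2/3},n/2]$ contribute $\Op(1)$ to
$n^{-1}\sum_tR(t)$.

For the remaining times, we use
\[
 2\mu_tR(t)=\chi_t^2+2R(t)(\chi_t+\mu_t)-J_t^2-\bigl(R(t+1)^2-R(t)^2\bigr).
\]
Multiply by $1/(2n\mu_t)=\frac1{2t}-\frac1{2n}$ and sum. The first term on the
right gives $l_n+\Op(1)$. The second gives a martingale with variance at most
$C\sum n^2t^{-4}=O(1)$. The last two give $\Op(1)$ by summation by parts, since
$\E J_t=\mu_t+\E R(t+1)-\E R(t)$. This proves \eqref{logs}.

Just before it is popped, $e$ has probability $p_e:=d(s_e)/n$ of being a back
arc, and probability $p_e':=(t_e-s_e)/n$ of being a forward arc. We have
$\sum_ep_e'=\bI$. By (F2), $\sum_ep_e=\bd+\op(1)$, because
$\sum_sd(s)^2/n^2\le\bd\,\Upsilon/n=\op(1)$. Moreover $\max_ep_e=\op(1)$. Also
$\max_ep_e'=\op(1)$, since by \eqref{I} and \eqref{En} w.h.p.\ the stack empties
in every time interval of length $\delta n$.

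Thus $\sB-\sum_ep_e$ and $\sF-\sum_ep_e'$ are martingales with bounded
increments and predictable variations $(1+\op(1))l_n$. Their covariation is
$-\sum_ep_ep_e'=\op(l_n)$. Their covariations with the martingales in
\eqref{Sigma} are $\Op(l_n)$. The theorem follows from (F3), \eqref{Sigma} and
Remark~\ref{Rsub}.
\end{proof}

\subsection{Poisson outdegrees}
Let $f(z)=e^{\gl(z-1)}$ with $\gl>1$. Then $z(0)=1-\gth_1$. Using the
dilogarithm, $\int_0^yx(e^x-1)^{-1}\dd x=\operatorname{Li}_2(1-e^{-y})$, we
obtain from \eqref{ups} and \eqref{sigma}
\begin{equation}\label{poisson}
 \upsilon=\gth_1-\frac{\operatorname{Li}_2(\gth_1)}\gl,\qquad
 \sigma^2=\gth_1(1-\gth_1)+\frac{\operatorname{Li}_2(\gth_1)}\gl .
\end{equation}
The constant $\upsilon$ is the one found in \cite{EFM}.

In this case, each ordered pair of vertices is joined by at least one arc with
probability $p=1-e^{-\gl/n}$, independently of the other pairs. To build the
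forest, one only has to test pairs from the current vertex to an unseen vertex,
so each unordered pair is tested at most once. Hence the forest has the same
distribution as the depth-first forest of the undirected graph $G(n,p)$, with
neighbours scanned in random order. Since $p-\gl/n=O(n^{-2})$, the total
variation distance between $G(n,p)$ and $G(n,\gl/n)$ tends to $0$. The limits in
distribution in Theorems~\ref{Tfclt} and~\ref{Theight} therefore hold for
$G(n,\gl/n)$, with the constants \eqref{poisson}.

\end{document}
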